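# A Short Soundness Proof for Amortized Expected Runtimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the $\mathsf{aert}$ calculus of Batz, Kaminski, Katoen, Matheja, and Verscht [2023] agrees exactly with its operational semantics. The soundness of $\mathsf{ert}$, the telescoping theorem, and the soundness of $\mathsf{aert}$ follow at once, with infinite runtimes, memory faults, and countably branching allocation all allowed.

The proof considers *all* solutions of the Bellman inequality rather than only the least one. These solutions are closed under appending a program. This one-line fact removes the need to decompose operational runtimes along sequential composition. The only external result we use is the Knaster–Tarski theorem.

## 1 Introduction

The potential method [Tarjan 1985] charges an operation its actual cost plus the change it causes in a potential $\pi$. Batz et al. [2023] built this method into a weakest-precondition-style calculus for randomized pointer programs. Their central result is a chain of two equalities:

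$$\mathsf{aert}_\pi[\![C]\!](X)+\pi \;=\; \mathsf{ert}[\![C]\!](X+\pi) \;=\; \mathsf{oprt}[\![C]\!](X+\pi).$$

Here $\mathsf{oprt}$ is the maximal expected reward in the Markov decision process (MDP) that executes $C$. The first equality is *telescoping*, and the second is the *soundness of* $\mathsf{ert}$.

The hard part is $\mathsf{ert}\preceq\mathsf{oprt}$. A direct induction on programs requires

$$\mathsf{oprt}[\![C_1]\!]\big(\mathsf{oprt}[\![C_2]\!](f)\big)\;\preceq\;\mathsf{oprt}[\![C_1;C_2]\!](f), \tag{$*$}$$

which relates three different MDPs. To prove $(*)$, Batz et al. introduce a further family of transformers and show that its limit solves the Bellman equations. They then apply a theorem of Blackwell and run a second induction over the family. Telescoping takes another induction on programs, with a transfer of fixed points in both directions.

We avoid both arguments. Inequality $(*)$ is needed only because the induction hypothesis speaks about one particular function, $\mathsf{oprt}$. Instead, call an assignment $V$ of runtime bounds to programs *inductive* if each bound pays for one execution step plus the expected bound afterwards. If $V$ is inductive, then so is $C\mapsto V(C;K)$ for every program $K$. We therefore prove that the calculus lies below *every* inductive $V$, and sequential composition and loops then take one short calculation each.

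We also charge the change in potential at every execution step. The potential then cancels from the rules for composite programs, so a single argument serves all $\pi$.

In summary, we obtain:

- a proof of soundness that needs neither $(*)$, nor continuity of the calculus, nor any cited theorem about MDPs, and
- telescoping as a corollary, with no induction or fixed point argument of its own.

**Structure of the paper.** Sections 2 and 3 recall the language and the calculi. Section 4 contains the theorem and its proof. Section 5 discusses related work.

## 2 Probabilistic Pointer Programs

The definitions in this section and the next are those of Batz et al. [2023]. Throughout, $0\cdot\infty=0$.

### 2.1 States and Programs

A *state* $\sigma=(s,h)$ consists of a stack $s\colon\mathsf{Vars}\to\mathbb N$ and a heap $h$, which is a finite partial map from $\mathbb N_{>0}$ to $\mathbb N$. We write $h\perp h'$ if two heaps have disjoint domains, and $h\star h'$ for their union in that case. The *atoms* $A$ and the *programs* $C\in\mathsf{hpGCL}$ are

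$$\begin{aligned}
A &::= \mathtt{tick}(e)\mid x:=e\mid x:=\mathtt{alloc}(e)\mid x:=\langle e\rangle\mid \langle e\rangle:=e'\mid \mathtt{free}(e),\\
C &::= A\mid \{C\}[p]\{C\}\mid \mathtt{if}\,(\varphi)\,\{C\}\,\mathtt{else}\,\{C\}\mid C;C\mid \mathtt{while}\,(\varphi)\,\{C\}.
\end{aligned}$$

Expressions $e$, probabilities $p$, and guards $\varphi$ depend only on the stack. Let $[\varphi]$ be the $0/1$ indicator of $\varphi$. Both operationally and in the calculi, a conditional follows the rule of the probabilistic choice with $p=[\varphi]$. We treat the two together as *choices*.

### 2.2 Operational Semantics

**Execution relation.** A *configuration* is either $\mathit{sink}$ or a pair $(D,\sigma)$ with $D\in\mathsf{hpGCL}\cup\{\mathit{term},\mathit{fault}\}$. A step $c\xrightarrow[p]{v}c'$ carries a probability $p$ and an action $v\in\mathbb N$, with defaults $p=1$ and $v=0$. An atom steps from $(A,s,h)$ to $(\mathit{term},\sigma')$ as follows.

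| $A$ | $\sigma'$ |
|---|---|
| $\mathtt{tick}(e)$ | $(s,h)$ |
| $x:=e$ | $(s[x\leftarrow s(e)],\,h)$ |
| $x:=\mathtt{alloc}(e)$ | $(s[x\leftarrow v],\,h\star b_v)$, under any admissible action $v$ |
| $x:=\langle e\rangle$ | $(s[x\leftarrow h(s(e))],\,h)$ |
| $\langle e\rangle:=e'$ | $(s,\,h[s(e)\leftarrow s(e')])$ |
| $\mathtt{free}(e)$ | $(s,\,h\text{ without location }s(e))$ |

Here $b_v=\{v\mapsto0,\dots,v+s(e)-1\mapsto0\}$, which is empty if $s(e)=0$. The action $v$ is *admissible* if $b_v$ is a heap disjoint from $h$. The last three atoms step to $(\mathit{fault},s,h)$ instead if $s(e)\notin\mathrm{dom}(h)$. The remaining steps are these:

- $(\{C_1\}[p]\{C_2\},\sigma)$ steps to $(C_1,\sigma)$ with probability $p(\sigma)$ and to $(C_2,\sigma)$ with probability $1-p(\sigma)$. The two steps count separately even if they coincide.
- For $L=\mathtt{while}\,(\varphi)\,\{C\}$, the configuration $(L,\sigma)$ steps to $(C;L,\sigma)$ if $\varphi$ holds, and to $(\mathit{term},\sigma)$ otherwise.
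- Each step $(C,\sigma)\xrightarrow[p]{v}(D,\sigma')$ yields a step $(C;K,\sigma)\xrightarrow[p]{v}(D\triangleright K,\sigma')$, where
$$\mathit{term}\triangleright K=K,\qquad \mathit{fault}\triangleright K=\mathit{fault},\qquad D\triangleright K=D;K\quad\text{for programs }D.$$
- $(\mathit{term},\sigma)$, $(\mathit{fault},\sigma)$, and $\mathit{sink}$ step to $\mathit{sink}$.

An action is *enabled* at $c$ if it labels a step from $c$. Let $P(c,v,c')$ be the total probability of the $v$-steps from $c$ to $c'$. Every configuration has an enabled action, and each enabled action gives a probability distribution on at most two successors.

**Rewards.** Given a postruntime $f\colon\mathsf{States}\to[0,\infty]$, set

$$\begin{aligned}
\mathit{rew}(\mathtt{tick}(e),s,h)&=s(e), &\qquad \mathit{rew}(C;K,\sigma)&=\mathit{rew}(C,\sigma),\\
\mathit{rew}(\mathit{term},\sigma)&=f(\sigma), & \mathit{rew}(\mathit{fault},\sigma)&=\infty,
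\end{aligned}$$

and $\mathit{rew}=0$ elsewhere. Only the reward at $\mathit{term}$ depends on $f$.

**Expected rewards.** A *scheduler* $\mathfrak S$ maps each nonempty sequence of configurations to an action enabled at the last one. Put

$$R_n(c_0,\mathfrak S)=\sum_{c_1,\dots,c_n}\ \Big(\prod_{i<n}P\big(c_i,\mathfrak S(c_0\dots c_i),c_{i+1}\big)\Big)\cdot\sum_{i<n}\mathit{rew}(c_i),$$

$$W_f(c)=\sup_{\mathfrak S}\,\sup_n R_n(c,\mathfrak S).$$

The expected reward of the operational MDP is $\mathsf{ExpRew}(\mathcal M[\![C,f,\sigma]\!])=W_f(C,\sigma)$.

**Remark 2.1.** Two details differ from the printed definitions of Batz et al.

1. Their displayed reward functions omit ticks at the head of nested compositions such as $(\mathtt{tick}(1);C_1);C_2$. We use $\mathit{rew}(C;K,\sigma)=\mathit{rew}(C,\sigma)$, as their proof does. Without this clause, ticks would be lost.
2. Their schedulers may pick disabled actions. This does not change $W_f$, because replacing disabled picks by enabled ones keeps every path of positive probability, with the same probability. △

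## 3 The Runtime Calculi

### 3.1 Runtime Separation Logic

*Runtimes* are the elements of $\mathbb T=\mathsf{States}\to[0,\infty]$, ordered pointwise by $\preceq$. For a predicate $\alpha$, the runtime $\lceil\alpha\rceil$ is $0$ where $\alpha$ holds and $\infty$ elsewhere. The predicate $e\mapsto e'$ says that the heap is exactly $\{s(e)\mapsto s(e')\}$, and $e\mapsto-$ says that its domain is $\{s(e)\}$. The separating connectives are

$$\begin{aligned}
(f\oplus g)(s,h)&=\min_{h=h_1\star h_2}\ f(s,h_1)+g(s,h_2),\\
(f\mathbin{-\!\ominus}g)(s,h)&=\sup_{h_1\perp h}\ \max\{g(s,h\star h_1)-f(s,h_1),\,0\},
\end{aligned}$$

where $\infty-\infty$ counts as $0$. An empty $\oplus$-sum is $0$ on the empty heap and $\infty$ elsewhere. We write $f[x/e](s,h)=f(s[x\leftarrow s(e)],h)$.

### 3.2 The Transformers

On atoms, $\mathsf{ert}$ is defined as follows, with $v$ ranging over $\mathbb N$.

| $A$ | $\mathsf{ert}[\![A]\!](f)$ |
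|---|---|
| $\mathtt{tick}(e)$ | $e+f$ |
| $x:=e$ | $f[x/e]$ |
| $x:=\mathtt{alloc}(e)$ | $\sup_v\ \big(\bigoplus_{i=1}^{e}\lceil v+i-1\mapsto0\rceil\big)\mathbin{-\!\ominus}f[x/v]$ |
| $x:=\langle e\rangle$ | $\inf_v\ \lceil e\mapsto v\rceil\oplus\big(\lceil e\mapsto v\rceil\mathbin{-\!\ominus}f[x/v]\big)$ |
| $\langle e\rangle:=e'$ | $\lceil e\mapsto-\rceil\oplus\big(\lceil e\mapsto e'\rceil\mathbin{-\!\ominus}f\big)$ |
| $\mathtt{free}(e)$ | $\lceil e\mapsto-\rceil\oplus f$ |

A *potential* is a function $\pi\colon\mathsf{States}\to[0,\infty)$. The transformer $\mathsf{aert}_\pi$ acts on the complete lattice

$$\mathbb A_\pi=\{X\colon\mathsf{States}\to\mathbb R\cup\{\infty\}\mid -\pi\preceq X\}$$

by the rules

$$\begin{aligned}
\mathsf{aert}_\pi[\![A]\!](X)&=\mathsf{ert}[\![A]\!](X+\pi)-\pi,\\
\mathsf{aert}_\pi[\![\{C_1\}[p]\{C_2\}]\!](X)&=p\cdot\mathsf{aert}_\pi[\![C_1]\!](X)+(1-p)\cdot\mathsf{aert}_\pi[\![C_2]\!](X),\\
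\mathsf{aert}_\pi[\![C_1;C_2]\!](X)&=\mathsf{aert}_\pi[\![C_1]\!]\big(\mathsf{aert}_\pi[\![C_2]\!](X)\big),\\
\mathsf{aert}_\pi[\![\mathtt{while}\,(\varphi)\,\{C\}]\!](X)&=\mathsf{lfp}\,Y.\ [\neg\varphi]\cdot X+[\varphi]\cdot\mathsf{aert}_\pi[\![C]\!](Y).
\end{aligned}$$

For $\mathtt{tick}(e)$, the first rule reads $e+X$. On composite programs, $\mathsf{ert}$ is defined by the last three rules over $\mathbb T=\mathbb A_0$. Hence $\mathsf{ert}=\mathsf{aert}_0$.

The atomic rules are monotone maps $\mathbb A_\pi\to\mathbb A_\pi$. Convex combination, composition, and least fixed points preserve this property, so every $\mathsf{aert}_\pi[\![C]\!]$ is well defined and monotone. Here and below we use the Knaster–Tarski theorem [Tarski 1955]: a monotone map $\Psi$ on a complete lattice has a least fixed point, which lies below every $I$ with $\Psi(I)\preceq I$. The last clause is known as *Park induction*.

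The separating connectives enter the proof only through the following check.

**Lemma 3.1 (Atoms).** *If $(A,\sigma)$ steps to a fault, then $\mathsf{ert}[\![A]\!](f)(\sigma)=\infty$. Otherwise,*

$$\mathsf{ert}[\![A]\!](f)(\sigma)=\mathit{rew}(A,\sigma)+\sup\{f(\sigma')\mid (A,\sigma)\text{ steps to }(\mathit{term},\sigma')\}.$$

*Proof.* Ticks and assignments are immediate. Since $\lceil\alpha\rceil$ takes only the values $0$ and $\infty$,

$$\begin{aligned}
(\lceil\alpha\rceil\oplus g)(s,h)&=\inf\{g(s,h_2)\mid h=h_1\star h_2,\ (s,h_1)\models\alpha\},\\
(\lceil\alpha\rceil\mathbin{-\!\ominus}g)(s,h)&=\sup\{g(s,h\star h_1)\mid h_1\perp h,\ (s,h_1)\models\alpha\},
\end{aligned}$$

with $\inf\emptyset=\infty$ and $\sup\emptyset=0$.

Thus the last three rules of the table give $\infty$ if $s(e)\notin\mathrm{dom}(h)$. Otherwise, the rule for $\mathtt{free}$ deletes that cell before evaluating $f$. The rule for mutation deletes it and inserts $s(e)\mapsto s(e')$. In the rule for lookup, every $v\ne h(s(e))$ gives $\infty$, while $v=h(s(e))$ deletes the cell, reinserts it, and sets $x$ to $v$.

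For allocation, the $\oplus$-sum is $0$ on $b_v$ and $\infty$ on every other heap. So an admissible $v$ contributes $f(s[x\leftarrow v],h\star b_v)$, and any other $v$ contributes $0$. ∎

## 4 Soundness of the Calculi

**Theorem 4.1 (Operational Characterization of $\mathsf{aert}$).** *For all potentials $\pi$, programs $C$, $X\in\mathbb A_\pi$, and states $\sigma$,*

$$\mathsf{aert}_\pi[\![C]\!](X)(\sigma)+\pi(\sigma)\;=\;\mathsf{ExpRew}\big(\mathcal M[\![C,X+\pi,\sigma]\!]\big).$$

This contains the three theorems of Batz et al. that justify their calculi.

**Corollary 4.2.** *For all $\pi$, $C$, $\sigma$, $f\in\mathbb T$, and $X\in\mathbb A_\pi$:*

1. *Soundness of $\mathsf{ert}$:* $\ \mathsf{ert}[\![C]\!](f)(\sigma)=\mathsf{ExpRew}(\mathcal M[\![C,f,\sigma]\!])$.
2. *Telescoping:* $\ \mathsf{aert}_\pi[\![C]\!](X)=\mathsf{ert}[\![C]\!](X+\pi)-\pi$.
3. *Soundness of $\mathsf{aert}$:* $\ \mathsf{ert}[\![C]\!](0)\preceq\mathsf{aert}_\pi[\![C]\!](0)+\pi$.

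*Proof.* Item 1 is the theorem for $\pi=0$. Item 2 compares the theorem with item 1 for $f=X+\pi$. Item 3 follows from item 2 for $X=0$ and monotonicity. ∎

To prove the theorem, we show that the calculus and the MDP both yield the least solution of one system of inequalities. Fix $\pi$, and write $\mathsf{aert}$ for $\mathsf{aert}_\pi$.

### 4.1 Inductive Annotations

**Definition 4.3 (Annotations).** An *annotation* is a map $V\colon\mathsf{hpGCL}\cup\{\mathit{term},\mathit{fault}\}\to\mathbb A_\pi$ with $V(\mathit{fault})=\infty$. For a program $C$, let

$$\mathsf{step}(V,C)(\sigma)=\mathit{rew}(C,\sigma)-\pi(\sigma)+\sup_{v\text{ enabled}}\ \sum_{(C,\sigma)\xrightarrow[p]{v}(D,\sigma')}p\cdot\big(V(D)+\pi\big)(\sigma').$$

We call $V$ *inductive* if $\mathsf{step}(V,C)\preceq V(C)$ for all programs $C$. The *shift* of $V$ by a program $K$ is the annotation $V_K(D)=V(D\triangleright K)$. △

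So $\mathsf{step}$ adds up the cost of one step, the expected change in potential, and the expected bound on what remains. Inductivity places no constraint on $V(\mathit{term})$, which plays the role of the postruntime. Shifting changes this postruntime to $V_K(\mathit{term})=V(K)$.

**Lemma 4.4 (One Step).** *For every annotation $V$, and with $L=\mathtt{while}\,(\varphi)\,\{C\}$,*

$$\begin{aligned}
\mathsf{step}(V,A)&=\mathsf{aert}[\![A]\!](V(\mathit{term})), &&(1)\\
\mathsf{step}(V,\{C_1\}[p]\{C_2\})&=p\cdot V(C_1)+(1-p)\cdot V(C_2), &&(2)\\
\mathsf{step}(V,L)&=[\neg\varphi]\cdot V(\mathit{term})+[\varphi]\cdot V(C;L), &&(3)\\
\mathsf{step}(V,C;K)&=\mathsf{step}(V_K,C). &&(4)
\end{aligned}$$

*Proof.* Equation (1) is Lemma 3.1 for $f=V(\mathit{term})+\pi$. In (2) and (3), the reward is $0$, the state is unchanged, and the probabilities sum to $1$, so the finite value $\pi(\sigma)$ cancels. For (4), the programs $C;K$ and $C$ have the same reward and the same steps, except that each target $D$ becomes $D\triangleright K$. ∎

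### 4.2 The Calculus Is the Least Inductive Annotation

For $X\in\mathbb A_\pi$, let $E^X$ be the annotation with $E^X(\mathit{term})=X$ and $E^X(C)=\mathsf{aert}[\![C]\!](X)$.

**Lemma 4.5 (The Calculus Is Inductive).** *For all $C$ and $X$, we have $\mathsf{step}(E^X,C)=\mathsf{aert}[\![C]\!](X)$.*

*Proof.* By induction on $C$, for all $X$ at once. For atoms and choices, (1) and (2) are the defining rules of $\mathsf{aert}$. For loops, (3) is the fixed point equation. For $C;K$, put $Y=\mathsf{aert}[\![K]\!](X)$. Then $(E^X)_K=E^Y$ by the rule for composition, so (4) and the induction hypothesis give

$$\mathsf{step}(E^X,C;K)=\mathsf{step}(E^Y,C)=\mathsf{aert}[\![C]\!](Y)=\mathsf{aert}[\![C;K]\!](X).\qquad∎$$

The next lemma is the one that replaces $(*)$.

**Lemma 4.6 (The Calculus Is Least).** *For every inductive $V$ and every program $C$,*

$$\mathsf{aert}[\![C]\!](V(\mathit{term}))\preceq V(C).$$

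*Proof.* If $V$ is inductive, then so is every shift $V_K$, because (4) gives

$$\mathsf{step}(V_K,C)=\mathsf{step}(V,C;K)\preceq V(C;K)=V_K(C).$$

We now use induction on $C$, for all inductive $V$ at once. Write $X=V(\mathit{term})$. For a subprogram $C_1$ and an *arbitrary* program $K$, the induction hypothesis applied to $V_K$ reads

$$\mathsf{aert}[\![C_1]\!](V(K))\preceq V(C_1;K). \tag{$\dagger$}$$

*The case of an atom or a choice.* By (1), or by (2) and the induction hypothesis, $\mathsf{aert}[\![C]\!](X)\preceq\mathsf{step}(V,C)\preceq V(C)$.

*The case $C=C_1;C_2$.* The hypothesis for $C_2$, monotonicity, and $(\dagger)$ give

$$\mathsf{aert}[\![C_1]\!]\big(\mathsf{aert}[\![C_2]\!](X)\big)\preceq\mathsf{aert}[\![C_1]\!](V(C_2))\preceq V(C_1;C_2).$$

*The case $C=\mathtt{while}\,(\varphi)\,\{C_1\}$.* We show that $V(C)$ is a loop invariant:

$$\begin{aligned}
[\neg\varphi]\cdot X+[\varphi]\cdot\mathsf{aert}[\![C_1]\!](V(C))
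&\preceq[\neg\varphi]\cdot X+[\varphi]\cdot V(C_1;C) &&\text{(by $(\dagger)$ with $K=C$)}\\
&=\mathsf{step}(V,C) &&\text{(by (3))}\\
&\preceq V(C). &&\text{($V$ is inductive)}
\end{aligned}$$

Park induction yields $\mathsf{aert}[\![C]\!](X)\preceq V(C)$. ∎

### 4.3 The Expected Reward Is the Least Inductive Annotation

What remains is classical value iteration, which we prove in full. Fix $f$. For a function $U$ from configurations to $[0,\infty]$, let

$$(\mathcal BU)(c)=\mathit{rew}(c)+\sup_{v\text{ enabled}}\ \sum_{c'}P(c,v,c')\cdot U(c').$$

**Lemma 4.7 (Value Iteration).** *$W_f$ is the least $U$ with $\mathcal BU\le U$.*

*Proof.* Let $U_n(c)=\sup_{\mathfrak S}R_n(c,\mathfrak S)$, so that $U_0=0$ and $W_f=\sup_nU_n$. Write $\mathfrak S_c(w)=\mathfrak S(cw)$. Splitting off the first step of each path gives

$$R_{n+1}(c,\mathfrak S)=\mathit{rew}(c)+\sum_{c'}P(c,\mathfrak S(c),c')\cdot R_n(c',\mathfrak S_c).$$

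The term $R_n(c',\mathfrak S_c)$ depends only on the values of $\mathfrak S$ at histories beginning with $cc'$. Hence the first action and the behavior after each successor $c'$ can be chosen independently. The sum is finite, so taking suprema gives $U_{n+1}=\mathcal BU_n$.

Since $\mathcal B$ is monotone, the sequence $U_n=\mathcal B^n0$ increases and stays below every $U$ with $\mathcal BU\le U$. Finally, finite sums and suprema commute with increasing limits in $[0,\infty]$. Therefore $\mathcal BW_f=\sup_n\mathcal BU_n=W_f$. ∎

*Proof of Theorem 4.1.* Let $f=X+\pi$. To an annotation $V$ with $V(\mathit{term})=X$, associate the function

$$\widehat V(D,\sigma)=(V(D)+\pi)(\sigma),\qquad \widehat V(\mathit{sink})=0.$$

At $(\mathit{term},\sigma)$, $(\mathit{fault},\sigma)$, and $\mathit{sink}$, the functions $\widehat V$, $\mathcal B\widehat V$, and $W_f$ all equal the reward. At a program configuration, $(\mathcal B\widehat V)(C,\sigma)=(\mathsf{step}(V,C)+\pi)(\sigma)$. Thus $V$ is inductive if and only if $\mathcal B\widehat V\le\widehat V$. Moreover, $W_f=\widehat O$ for the annotation $O(D)=W_f(D,\cdot)-\pi$.

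By Lemma 4.7, $O$ is the least inductive annotation that maps $\mathit{term}$ to $X$. By Lemmas 4.5 and 4.6, so is $E^X$. Hence $E^X=O$, which is the claim. ∎

## 5 Related Work

**Soundness with respect to MDPs.** The $\mathsf{ert}$ calculus and its first soundness proof are due to Kaminski et al. [2016]. Hölzl [2016] mechanized the correspondence using least fixed points. The extension to heaps goes back to Matheja [2020] and Haslbeck [2021].

The results in Corollary 4.2 are due to Batz et al. [2023], whose proof is the closest to ours. Like the earlier proof for quantitative separation logic [Batz et al. 2019], it compares the calculus with the operational transformer by structural induction. Lemma 3.1 rechecks their atomic cases, and Lemma 4.5 is an amortized version of their Bellman compliance lemma. Avanzini et al. [2019] use the identity $(E^X)_K=E^Y$, without potentials, to show that their transformer bounds the operational cost from above. Our contribution is to shift *arbitrary* inductive annotations, which gives the converse bound in Lemma 4.6, and to treat all potentials in the same argument.

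**Least solutions of Bellman equations.** Lemma 4.7 belongs to the theory of Blackwell [1967] and Strauch [1966], and we claim no novelty for it. Batz et al. [2024] prove such characterizations with infinite rewards and apply them to weakest preexpectations. Their MDPs have finitely many actions, which excludes $\mathtt{alloc}$. Bøving and Matheja [2026] mechanize least fixed point characterizations of expected costs, and Körner et al. [2026] treat countable nondeterminism for weighted programs. We know of no earlier use of Lemma 4.6 in this line of work, although we have not compared our argument line by line with these three later proofs or with Hölzl's.

**Continuations and potentials.** Quantifying over the code that follows a command is a familiar device in program logics, for example in Appel and Blazy [2007]. Lemma 4.6 uses it in a quantitative form. Charging the change in potential at each transition is Tarjan's [1985] accounting, known for MDPs as potential-based reward shaping [Ng et al. 1999].

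## 6 Conclusion

The amortized calculus and the expected reward minus the potential are both the least inductive annotation. For the calculus this takes two short inductions on programs, and for the MDP it is value iteration. The two inductions use only the one-step equations (1)–(4), monotonicity, and Knaster–Tarski. They therefore also cover any further monotone atom that satisfies (1).
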